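\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\len}{L^\smile}
\newcommand{\St}{\mathcal{S}_\alpha}
\newcommand{\todistr}{\overset{d}{\underset{n\to\infty}\longrightarrow}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The length of the convex minorant of a random walk]{A short proof of the central limit theorem for the length of the convex minorant of a random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alsmeyer, Kabluchko, Marynych and Vysotsky showed that the length of the convex minorant of a centered random walk with finite variance is asymptotically normal. We give a short proof under the same hypotheses. It consists of the cycle lemma, an inequality for power series coefficients and one truncation, and it uses no limit theorem beyond the classical central limit theorem and L\'evy's continuity theorem. The same generating function also gives their limit law for increments attracted to a stable law of index $\alpha\in(1,2)$.
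\end{abstract}

\keywords{central limit theorem, convex minorant, cycle lemma, random walk}
\subjclass[2020]{Primary: 60F05; Secondary: 60G50}

\maketitle

\section{Introduction and main results}

Let $\xi,\xi_1,\xi_2,\ldots$ be independent and identically distributed real random variables, and put
\[
S_0:=0\quad\text{and}\quad S_n:=\xi_1+\cdots+\xi_n\quad\text{for }n\in\N .
\]
Join the points $(0,S_0),\ldots,(n,S_n)$ by line segments. The convex minorant of this path is the largest convex function on $[0,n]$ that lies below it. Its graph is a polygonal line, whose Euclidean length we denote by $\len_n$. Alsmeyer, Kabluchko, Marynych and Vysotsky \cite{AKMV} found the limit law of $\len_n$ in three cases:
\begin{itemize}
\item[(A)] $\xi$ is centered and has finite variance;
\item[(B)] $\xi$ is centered and attracted to a stable law of index $\alpha\in(1,2)$;
\item[(C)] $\xi$ is attracted to a stable law of index $\alpha\in(0,1)$.
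\end{itemize}
Our purpose is to give a simple proof of their principal result, the central limit theorem in case (A). We state the theorems first and then compare the argument with earlier work.

Write $\log^+x:=\log\max(x,1)$, let $\mathcal N(0,s^2)$ be the centered normal law with variance $s^2$, and put
\[
\sigma_j^2:=\Var\bigl(\xi\ind_{\{|\xi|\le\sqrt j\}}\bigr),\qquad j\in\N .
\]

\begin{theorem}\label{thm:A}
If $\E\xi=0$ and $\sigma^2:=\E\xi^2<\infty$, then
\begin{equation}\label{eq:clt}
\frac1{\sqrt{\log n}}\Biggl(\len_n-n-\sum_{j=1}^n\frac{\sigma_j^2}{2j}\Biggr)\ \todistr\ \mathcal N\Bigl(0,\frac{3\sigma^4}{4}\Bigr).
\end{equation}
If also $\E\xi^2\sqrt{\log^+|\xi|}<\infty$, then the sum in \eqref{eq:clt} may be replaced by $\frac12\sigma^2\log n$.
\end{theorem}

This is \cite[Thm.~1.1]{AKMV}, where the last assertion is made under the stronger assumption $\E\xi^2\log^+|\xi|<\infty$.

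The method also gives a short proof of the result for case (B), which is \cite[Thm.~1.2]{AKMV}. In that case $\E\xi=0$, the tail $\P\{|\xi|>x\}$ is regularly varying with index $-\alpha\in(-2,-1)$, and $\P\{\xi>x\}/\P\{|\xi|>x\}$ has a limit as $x\to\infty$. Choose $a_n>0$ such that $S_n/a_n$ converges in law to $\St(1)$, where $(\St(x))_{x\ge0}$ is a nondegenerate strictly $\alpha$-stable L\'evy process.

\begin{theorem}\label{thm:B}
In case {\rm(B)},
\[
\frac n{a_n^2}\,(\len_n-n)\ \todistr\ W:=\frac12\sum_{m=1}^\infty\frac{\St^{(m)}(Z_m)^2}{Z_m},
\]
where $(Z_m)_{m\in\N}$ has the Poisson--Dirichlet law with parameter $1$, and the $\St^{(m)}$ are copies of $\St$, independent of each other and of $(Z_m)_{m\in\N}$.
\end{theorem}

In case (C), the limit law is read off in \cite{AKMV} from the deterministic bound
$0\le\len_n-(S_n-2\min_{0\le k\le n}S_k)\le 2n$, and we have nothing to add. We also do not revisit the results of that paper on moments and on walks with drift.

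\begin{remark}
The proof of Theorem~\ref{thm:A} in \cite{AKMV} represents the minorant by the cycles of a random permutation and applies the Feller coupling \cite{ABT}. It then uses a convergence rate in the law of the iterated logarithm \cite{Davis}, a general criterion for normal convergence in triangular arrays, and the theorem of Friedman, Katz and Koopmans \cite{FKK} on the summability of errors in the normal approximation. We prove the consequences of the representation and of the coupling that we need (Lemmas~\ref{lem:gf} and~\ref{lem:coef}), and we dispense with the other three tools.

Truncation of the increments of $S_j$ at $\sqrt j$ is the classical device behind results such as \cite{FKK}; see also \cite{BGM1}. There it prepares the use of a Berry--Esseen bound. The main saving here comes from truncating directly inside a characteristic exponent. After that, only the convergence of a fourth moment is needed, with no rate.
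\end{remark}

\begin{remark}
The closest later work is by Bang, Gonz\'alez C\'azares and Mijatovi\'c \cite{BGM2}. They use stick-breaking to prove analogues of both theorems for L\'evy processes, jointly with other statistics of the concave majorant. The condition with $\sqrt{\log^+}$ and the analogue of formula \eqref{eq:centering} below appear in their Corollary~1.2.
\end{remark}

\section{Proofs explained}

\subsection{A generating function for the length}

An edge of width $j$ and signed height $x$ is longer than its horizontal projection by
\[
h(j,x):=\sqrt{j^2+x^2}-j .
\]
Since $h\ge0$ and $h^2+2jh=x^2$, we have
\begin{equation}\label{eq:h}
0\le h(j,x)\le\frac{x^2}{2j}\qquad\text{and}\qquad
0\le\frac{x^2}{2j}-h(j,x)=\frac{h(j,x)^2}{2j}\le\frac{x^4}{8j^3}.
\end{equation}
Put $X_0:=0$ and, for $n,j\in\N$ and $t\in\R$,
\[
X_n:=\len_n-n,\qquad \eta_j:=h(j,S_j),\qquad \varphi_j(t):=\E e^{\ii t\eta_j}.
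\]
The next identity is a form of the classical description of the minorant, which goes back to Sparre Andersen \cite{SA} and Spitzer \cite{Spitzer}; see also \cite{AP}. We include the proof by cyclic shifts, with the smoothing step taken from \cite{AKMV}.

\begin{lemma}\label{lem:gf}
For every law of $\xi$, all $t\in\R$ and $|z|<1$,
\begin{equation}\label{eq:gf}
\sum_{n=0}^\infty z^n\,\E e^{\ii tX_n}=\exp\Biggl(\sum_{j=1}^\infty\frac{\varphi_j(t)}{j}\,z^j\Biggr).
\end{equation}
\end{lemma}

\begin{proof}
Comparing coefficients, we have to show that for $n\in\N$,
\begin{equation}\label{eq:gfn}
\E e^{\ii tX_n}=\sum_{k=1}^n\frac1{k!}\sum_{j_1+\cdots+j_k=n}\ \prod_{r=1}^k\frac{\varphi_{j_r}(t)}{j_r},
\end{equation}
where the $j_r$ are positive integers. The minorant is linear between consecutive integers, and it moves by at most $\varepsilon$ if the path does. So $X_n$ is a continuous function of $(\xi_1,\ldots,\xi_n)$. Adding independent $\mathcal N(0,\varepsilon)$ variables to the increments and letting $\varepsilon\to0$, we may therefore assume that $\xi$ has a density.

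Call a block of consecutive increments \emph{good} if its piece of the path never goes below the chord joining its endpoints. Fix $j$ and let $D_m:=S_m-mS_j/j$. The shifted block $(\xi_{m+1},\ldots,\xi_j,\xi_1,\ldots,\xi_m)$ is good if and only if $D_m$ is the smallest of $D_0,\ldots,D_{j-1}$. These numbers are a.s.\ distinct, so exactly one of the $j$ shifts is good. All shifts have the same law and the same sum, whence
\begin{equation}\label{eq:cycle}
\P\{(\xi_1,\ldots,\xi_j)\text{ is good},\ S_j\in\dd x\}=\frac1j\,\P\{S_j\in\dd x\}.
\end{equation}

The maximal edges of the minorant have widths $j_1,\ldots,j_k$, from left to right, if and only if the successive blocks of these sizes are good and their chords have strictly increasing slopes. In that case the chords are the edges. The blocks are independent, so \eqref{eq:cycle} gives
\[
\E e^{\ii tX_n}=\sum_{k=1}^n\ \sum_{j_1+\cdots+j_k=n}\frac1{j_1\cdots j_k}\,
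\E\Biggl[\prod_{r=1}^k e^{\ii t h(j_r,S^{(r)}_{j_r})};\ \frac{S^{(1)}_{j_1}}{j_1}<\cdots<\frac{S^{(k)}_{j_k}}{j_k}\Biggr],
\]
where the $S^{(r)}$ are independent copies of the walk. By relabeling, the sum over $j_1,\ldots,j_k$ is the same for each of the $k!$ possible orders of the slopes. Ties have probability zero. We may thus drop the order constraint and divide by $k!$, which gives \eqref{eq:gfn}.
\end{proof}

\subsection{Comparison with a compound Poisson law}

The following inequality estimates the coefficients in \eqref{eq:gf}. Bounds of this type are known for means of multiplicative functions on permutations \cite{Man,Zach}, and this one can also be deduced from the Feller coupling \cite{ABT}. We prove it directly, by interpolating between the given sequence and the constant sequence~$1$.

\begin{lemma}\label{lem:coef}
Let $g_1,g_2,\ldots$ be complex numbers with $|g_j|\le1$, and let
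$\sum_{n\ge0}c_nz^n=\exp\bigl(\sum_{j\ge1}g_jz^j/j\bigr)$. Then, for all $n\in\N$,
\[
\Biggl|c_n-\exp\Biggl(\sum_{j=1}^n\frac{g_j-1}{j}\Biggr)\Biggr|\le\frac2n\sum_{j=1}^n|g_j-1| .
\]
\end{lemma}

\begin{proof}
Put $d_j:=g_j-1$, $\Lambda:=\sum_{j=1}^nd_j/j$ and $\delta:=\frac1n\sum_{j=1}^n|d_j|$. For $s\in[0,1]$, define $c_m(s)$ by
\[
\sum_{m\ge0}c_m(s)z^m=\exp\Biggl(\sum_{j\ge1}\frac{1+sd_j}{j}\,z^j\Biggr),
\]
so that $c_m(0)=1$ and $c_m(1)=c_m$. Differentiation in $z$ and in $s$ gives, respectively,
\begin{equation}\label{eq:rec}
m\,c_m(s)=\sum_{j=1}^m(1+sd_j)\,c_{m-j}(s)\qquad\text{and}\qquad c_m'(s)=\sum_{j=1}^m\frac{d_j}{j}\,c_{m-j}(s).
\end{equation}
Let $A(s):=\frac1n\sum_{m=0}^{n-1}c_m(s)$. Since $|1+sd_j|\le1$, the first identity yields $|c_m(s)|\le1$ by induction, and then $|c_n-A(1)|\le\delta$. The second identity yields
\[
|A'(s)-\Lambda A(s)|=\Biggl|\frac1n\sum_{j=1}^n\frac{d_j}{j}\sum_{m=n-j}^{n-1}c_m(s)\Biggr|\le\delta .
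\]
As $A(0)=1$ and $\operatorname{Re}\Lambda\le0$, it follows that
\[
|A(1)-e^{\Lambda}|=\biggl|\int_0^1e^{(1-s)\Lambda}\bigl(A'(s)-\Lambda A(s)\bigr)\,\dd s\biggr|\le\delta .\qedhere
\]
\end{proof}

\subsection{What remains in the cases (A) and (B)}

In case (A), \eqref{eq:h} gives $|\varphi_j(t)-1|\le|t|\,\E\eta_j\le\sigma^2|t|/2$. The two lemmas therefore imply, for all $n\in\N$ and $t\in\R$,
\begin{equation}\label{eq:key}
\bigl|\E e^{\ii tX_n}-e^{\Lambda_n(t)}\bigr|\le\sigma^2|t|,\qquad\text{where}\quad
\Lambda_n(t):=\sum_{j=1}^n\frac{\varphi_j(t)-1}{j}.
\end{equation}
The relevant $t$ are of order $1/\sqrt{\log n}$, so it only remains to expand $\Lambda_n(t)$. We cannot expand the $\varphi_j$ themselves, because we have no uniform bound on the second moments of the $\eta_j$. We will replace $\eta_j$ by half the square of a normalized sum of truncated increments. This changes $\Lambda_n(t)$ by $o(1)$ as $t\to0$, uniformly in $n$.

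In case (B), neither \eqref{eq:key} nor Lemma~\ref{lem:coef} is needed. There the coefficient of $z^n$ in \eqref{eq:gf} is a series of Riemann sums, and we pass to the limit term by term.

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:A}}

Below, $C$ denotes constants that depend only on the law of $\xi$. Put $\mu_j:=\E\xi\ind_{\{|\xi|\le\sqrt j\}}$ and
\[
T_j:=\frac1{\sqrt j}\sum_{r=1}^j\bigl(\xi_r\ind_{\{|\xi_r|\le\sqrt j\}}-\mu_j\bigr),\qquad
\rho_j:=\sqrt j\;\E|\xi|\ind_{\{|\xi|>\sqrt j\}} .
\]
Then $\E T_j^2=\sigma_j^2\le\sigma^2$. Since $\rho_j\le\E\xi^2\ind_{\{|\xi|>\sqrt j\}}$, we have $\rho_j\le\sigma^2$ and $\rho_j\to0$. Moreover,
\begin{equation}\label{eq:rho}
\sum_{j=1}^\infty\frac{\rho_j}{j}=\E\Biggl(|\xi|\sum_{1\le j<\xi^2}\frac1{\sqrt j}\Biggr)\le2\sigma^2 .
\end{equation}
Let $B_j$ be the event that $|\xi_r|\le\sqrt j$ for all $r\le j$. The union bound and $\E\xi=0$ give, respectively,
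\begin{equation}\label{eq:B}
\P(B_j^c)\le\rho_j\qquad\text{and}\qquad
\Bigl|\frac{S_j}{\sqrt j}-T_j\Bigr|=\sqrt j\,|\mu_j|\le\rho_j\quad\text{on }B_j .
\end{equation}

The $j$ summands of $T_j$ are independent, centered and bounded by $2$. From $e^w\le1+w+2w^2$ for $|w|\le2$, we get $\E e^{\pm T_j}\le(1+2\sigma^2/j)^j\le e^{2\sigma^2}$. So each moment of $T_j$ is bounded in $j$. By \eqref{eq:B} and the central limit theorem, $T_j$ converges in law to $\mathcal N(0,\sigma^2)$. Hence
\begin{equation}\label{eq:four}
\lim_{j\to\infty}\E T_j^4=3\sigma^4 .
\end{equation}

Next we replace $\eta_j$ by $T_j^2/2$. By \eqref{eq:h} and \eqref{eq:B},
\[
\Bigl|\eta_j-\frac{T_j^2}{2}\Bigr|\le\frac{(|T_j|+\rho_j)^4}{8j}+\rho_j\,(|T_j|+\rho_j)\qquad\text{on }B_j .
\]
For $|t|\le1$, this gives
\[
\bigl|\varphi_j(t)-\E e^{\ii tT_j^2/2}\bigr|\le2\,\P(B_j^c)+\E\Bigl|\eta_j-\frac{T_j^2}{2}\Bigr|\ind_{B_j}\le C\Bigl(\frac1j+\rho_j\Bigr).
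\]
For fixed $j$, the left-hand side tends to $0$ as $t\to0$. By \eqref{eq:rho} and dominated convergence,
\begin{equation}\label{eq:replace}
\lim_{t\to0}\ \sum_{j=1}^\infty\frac1j\,\bigl|\varphi_j(t)-\E e^{\ii tT_j^2/2}\bigr|=0 .
\end{equation}

Since $\E T_j^6\le C$, Taylor's formula gives
\[
\Bigl|\E e^{\ii tT_j^2/2}-1-\frac{\ii t\sigma_j^2}{2}+\frac{t^2}{8}\,\E T_j^4\Bigr|\le C|t|^3 .
\]
Fix $u\in\R$, and put $t_n:=u/\sqrt{\log n}$ and $m_n:=\sum_{j=1}^n\sigma_j^2/(2j)$. Summing the last estimate with weights $1/j$ and using \eqref{eq:replace} and \eqref{eq:four}, we obtain
\[
\Lambda_n(t_n)-\ii t_nm_n=-\frac{u^2}{8\log n}\sum_{j=1}^n\frac{\E T_j^4}{j}+O\bigl(|t_n|^3\log n\bigr)+o(1)\ \longrightarrow\ -\frac{3\sigma^4u^2}{8}.
\]
Now \eqref{eq:key} shows that $\E e^{\ii t_n(X_n-m_n)}\to e^{-3\sigma^4u^2/8}$. This proves \eqref{eq:clt}.

For the last assertion, note that $\sigma^2-\sigma_j^2=\E\xi^2\ind_{\{\xi^2>j\}}+\mu_j^2$, where $\mu_j^2\le\sigma^4/j$. The sum of $1/j$ over those $j\le n$ with $j<\xi^2$ differs from $\log^+\min(\xi^2,n)$ by at most~$1$. Therefore
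\begin{equation}\label{eq:centering}
m_n=\frac{\sigma^2}{2}\log n-\frac12\,\E\bigl(\xi^2\log^+\min(\xi^2,n)\bigr)+O(1).
\end{equation}
The ratio $\log^+\min(\xi^2,n)/\sqrt{\log n}$ tends to $0$ and is at most $\sqrt{2\log^+|\xi|}$. Under the additional assumption, dominated convergence shows that the expectation in \eqref{eq:centering} is $o(\sqrt{\log n})$. \qed

\subsection{Proof of Theorem \ref{thm:B}}

We use Watterson's formula \cite{Wat} for the Poisson--Dirichlet law, in the form given in \cite[Thm.~2.1 and Cor.~2.2]{Handa}. If $\phi\colon(0,1]\to\mathbb C$ is measurable and $\int_0^1|\phi(x)|\,\dd x/x<\infty$, then $\E\sum_m\phi(Z_m)=\int_0^1\phi(x)\,\dd x/x$ and
\begin{equation}\label{eq:PD}
\E\prod_{m=1}^\infty\bigl(1+\phi(Z_m)\bigr)=1+\sum_{k=1}^\infty\frac1{k!}\int_{\substack{x_1,\ldots,x_k>0\\ x_1+\cdots+x_k\le1}}\ \prod_{r=1}^k\frac{\phi(x_r)}{x_r}\,\dd x_r .
\end{equation}
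We also use the following standard facts on domains of attraction and regular variation \cite{BGT}. The sequence $j\,\P\{|\xi|>a_j\}$ is bounded, and $b_j:=a_j^2/j$ is regularly varying with index $\beta:=2/\alpha-1\in(0,1)$. By Potter's bound, $b_j/b_n\le C(j/n)^{\beta/2}$ for $j\le n$. By Karamata's theorem, $\E\xi^2\ind_{\{|\xi|\le x\}}$ and $x\,\E|\xi|\ind_{\{|\xi|>x\}}$ are both $O(x^2\P\{|\xi|>x\})$ as $x\to\infty$. In particular,
\[
\E|S_j|\le\bigl(j\,\E\xi^2\ind_{\{|\xi|\le a_j\}}\bigr)^{1/2}+2j\,\E|\xi|\ind_{\{|\xi|>a_j\}}\le Ca_j .
\]

Fix $u\in\R$, allow $C$ to depend on $u$ and $(a_n)$, and put $d_{n,j}:=\varphi_j(u/b_n)-1$. Taking the factor $(1-z)^{-1}=\exp(\sum_jz^j/j)$ out of \eqref{eq:gf} gives
\begin{equation}\label{eq:series}
\E e^{\ii uX_n/b_n}=1+\sum_{k=1}^\infty\frac1{k!}\sum_{j_1+\cdots+j_k\le n}\ \prod_{r=1}^k\frac{d_{n,j_r}}{j_r}.
\end{equation}
From $|e^{\ii y}-1|\le\sqrt{2|y|}$ and \eqref{eq:h},
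\begin{equation}\label{eq:dom}
|d_{n,j}|\le\frac{\sqrt{|u|}\;\E|S_j|}{\sqrt{jb_n}}\le C\sqrt{\frac{b_j}{b_n}}\le C\Bigl(\frac jn\Bigr)^{\beta/4},\qquad j\le n .
\end{equation}
Since $S_j/j\to0$ a.s., the variable $\eta_j/b_j=(S_j/a_j)^2\big/\bigl(1+\sqrt{1+S_j^2/j^2}\bigr)$ converges in law to $\St(1)^2/2$. By regular variation and self-similarity, for each $x\in(0,1]$,
\[
d_{n,\lceil nx\rceil}\ \longrightarrow\ \phi(x):=\E e^{\ii ux^\beta\St(1)^2/2}-1=\E e^{\ii u\St(x)^2/(2x)}-1 .
\]

Let $f_n(x):=n\,d_{n,\lceil nx\rceil}/\lceil nx\rceil$ for $x\in(0,1]$. The inner sum in \eqref{eq:series} is the integral of $f_n(x_1)\cdots f_n(x_k)$ over the part of $(0,1]^k$ where $\sum_r\lceil nx_r\rceil\le n$. We have $f_n(x)\to\phi(x)/x$, and $|f_n(x)|\le Cx^{\beta/4-1}$ by \eqref{eq:dom}. So the $k$th term of \eqref{eq:series} is at most $(4C/\beta)^k/k!$ in modulus, and by dominated convergence \eqref{eq:series} tends to the right-hand side of \eqref{eq:PD}.

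Finally, $W<\infty$ a.s., because
\[
\E\sum_{m=1}^\infty\frac{|\St^{(m)}(Z_m)|}{\sqrt{Z_m}}=\E|\St(1)|\int_0^1x^{\beta/2-1}\,\dd x<\infty .
\]
Conditioning on $(Z_m)_{m\in\N}$ identifies the left-hand side of \eqref{eq:PD} as $\E e^{\ii uW}$. \qed

\end{document}
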